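# Beyond the Monodic Fragment: The Decision Problem for First-Order Temporal Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-order temporal logic (FOTL) over the natural numbers has no complete proof system, and most positive results about it concern the *monodic* fragment. This leaves two basic questions: how far can monodicity be relaxed, and what is the temporal counterpart of the classification of prefix classes in classical logic?

In this paper, we answer both questions for fragments defined by the order in which quantifiers and temporal operators may be nested. We show that there is a *largest* axiomatisable extension of the monodic fragment of this kind. It is described by thirteen forbidden patterns, it allows temporal subformulae with any number of free variables, and it reduces to classical logic. Every other such extension has a $Σ^1_1$-complete satisfiability problem. We then solve the decision problem for all classes that prescribe how quantifiers interleave with time. There are exactly three maximal decidable classes without equality, and exactly six with equality. In particular, FOTL without universal quantifiers is decidable, but not in elementary time.

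## 1 Introduction

First-order temporal logic is a natural language for systems with unboundedly many components, but its valid formulae are not recursively enumerable [18]. The main way round this obstacle is due to Hodkinson, Wolter and Zakharyaschev [14], who required temporal subformulae to have at most one free variable. The resulting monodic fragment is axiomatisable [19], has many decidable sub-classes [13,14], and has a complete resolution calculus, developed by Degtyarev, Fisher and Konev [6]. Adding equality destroys its axiomatisability [7,19].

Outside this fragment, isolated positive results are known. The calculus of [6] tolerates an extra non-monodic formula whose only temporal operator is "next". Universal formulae can be decided by grounding [5,9], and some fragments with existential quantifiers under "always" have bounded domains [16]. There are also classifications for bundled fragments of first-order modal logic [15] and for temporal hyperproperties [2,9,11]. To our knowledge, however, FOTL has had no analogue of the classification of classical prefix classes [3]. We provide one here. Since temporal formulae have no prenex form, we read prefixes along the branches of a formula, as is also done in classical logic (see, e.g., [10]).

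After fixing notation (Section 2), we define pattern classes and state the three main theorems (Section 3). Section 4 shows that monodicity is needed only in the scope of universal quantifiers. Section 5 enlarges this fragment further, and Section 6 shows that no further enlargement is possible. The decidable classes are determined in Section 7 and, for the language with equality, in Section 8. Section 9 lists what remains open.

## 2 First-Order Temporal Logic

We use the language of [6]. It has predicate symbols of all arities, constants (including a fixed one, $c_0$), quantifiers, and the temporal operators ○, □, ◇, U and W. It has no function symbols and, except in Section 8, no equality.

A *temporal structure* $𝔐$ is a sequence $𝔐_0,𝔐_1,\dots$ of first-order structures with a common domain and a common interpretation of the constants. The operator ○ refers to the next moment. The operators □, ◇ and U (until) include the present moment, and $α\,\mathrm W\,β$ means $(α\,\mathrm U\,β)∨□α$. A sentence is *satisfiable* if it holds at moment 0 of some structure. Satisfiable sentences have countable models, so satisfiability is in $Σ^1_1$. We call a fragment *axiomatisable* if its unsatisfiable sentences are recursively enumerable.

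All formulae are in negation normal form, with **true** and **false** counted as literals and →, ↔ used as abbreviations. Different quantifiers bind different variables. A formula is *classical* if it has no temporal operators. It is *monodic* if each of its *temporal subformulae*, those whose main connective is temporal, has at most one free variable.

We use the following results.

- The monadic second-order theory of $(ℕ,<)$ is decidable [4].
- Satisfiability is decidable for the classical prefix classes $∃^*∀^2∃^*$ without equality, and $∃^*∀^*$ and $∃^*∀∃^*$ with equality. The last class has the finite model property. Satisfiability is $Π^0_1$-complete for $∀∃∀$ without equality and for $∀^2∃$ with equality. See [3].
- Let $h$ map a set $D$ onto a classical structure. *Pull back* the predicates along $h$, and interpret each constant by one of its preimages. Then an equality-free classical formula holds of $\bar d$ if, and only if, it holds of $h(\bar d)$. This is an immediate induction.

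## 3 Pattern Classes

Let $Q=\{∀,∃\}$ and $T=\{○,□,◇\}$.

**Definition 1 (Pattern).** The *path* of an occurrence of a subformula is the word over $Q∪T$ listing the quantifiers and temporal operators above it, outermost first. The operators U and W contribute □ in their left argument and ◇ in their right argument. The *patterns* of a formula are the paths of its literals.

**Definition 2 (Pattern Class).** A *pattern class* is a non-empty set $Π$ of words that is closed under deleting letters. FOTL$(Π)$ is the set of sentences all of whose patterns lie in $Π$.

A regular expression denotes the class of all subwords of the words it matches. We abbreviate $(\{∃\}∪T)^*$ to $\{∃,T\}^*$, and similarly for ∀.

**Theorem 1 (Extensions of the Monodic Fragment).** *Let $Π$ be a pattern class, and consider sentences $μ∧φ$ with $μ$ monodic and $φ∈\mathrm{FOTL}(Π)$. Suppose that $Π$ contains none of the thirteen words*

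$$∀q□,\quad ∀q◇,\quad □∀q○,\quad ∀□q○,\quad ∀◇q○\qquad(q∈Q),$$
$$□∃∀□,\quad □∃∀◇,\quad □∃□∀○.$$

*Then $μ∧φ$ can be effectively translated into an equisatisfiable classical sentence, and satisfiability is $Π^0_1$-complete. Otherwise satisfiability is $Σ^1_1$-complete.*

**Example 1.** The extension of [6] corresponds to $Π=\{∀,∃,○\}^*$. Theorem 1 also admits the non-monodic sentences

$$□∃x∃y\,(\mathit{Req}(x,y)∧○(\mathit{Wait}(x,y)\ \mathrm U\ \mathit{Ack}(x,y))),\qquad □∃x◇∀y\,(R(x,y)→○R(x,y)).$$

Replacing ◇ by □ in the second sentence produces a forbidden pattern.

We next drop the monodic conjunct and classify fragments by the way quantifiers interleave with time.

**Definition 3 (Uniform Class).** A pattern class is *uniform* if it is closed under replacing a letter from $T$ by any word from $T^*$. For such classes we write • for an arbitrary letter of $T$. The *classical part* of $Π$ is $Π∩Q^*$. For $C⊆Q^*$, the class $Π[C]$ consists of the words of $Π$ whose quantifiers form a word of $C$.

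We need the classical classes

$$\mathsf B=∃^*∀^*,\qquad \mathsf G=∃^*∀∀∃^*,\qquad \mathsf A=∃^*∀∃^*∪∃^*∀∀,$$

and the uniform classes

$$\mathsf H=∃^*\{∀,T\}^*,\qquad \mathsf E=\{∃,T\}^*Q^*\ ∪\ ∃^*T^*∀T^*Q^*,$$
$$\mathsf E_1=∃^*T^*Q^*,\qquad \mathsf E_2=Q^*∪\{∃,T\}^*∪∃^*T^*∀T^*∃^*,\qquad \mathsf E_3=Q^*∪∃^*T^*∀T^*∀^*.$$

**Theorem 2 (Classification).** *For uniform $Π$, satisfiability for $\mathrm{FOTL}(Π)$ is*

1. *decidable if $Π$ is contained in $\mathsf H$, $\mathsf E[\mathsf B]$ or $\mathsf E[\mathsf G]$;*
2. *$Π^0_1$-complete if $Π⊆\mathsf E$ and the first case does not apply;*
3. *$Σ^1_1$-complete otherwise.*

**Theorem 3 (Classification with Equality).** *For uniform $Π$, satisfiability for $\mathrm{FOTL}(Π)$ with equality is decidable if, and only if, $Π$ is contained in one of*

$$\mathsf H,\quad \mathsf E_1[\mathsf B],\quad \mathsf E_1[\mathsf A],\quad \mathsf E_2[\mathsf B],\quad \mathsf E_2[\mathsf A],\quad \mathsf E_3[\mathsf A].$$

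The proofs occupy the rest of the paper. We use the following observation throughout.

**Lemma 1.**

1. *An existential quantifier whose path lies in $\{∃,○,◇\}^*$ can be moved to the front of the formula. In a sentence, it can therefore be replaced by a fresh constant.*
2. *Let $ψ_1,\dots,ψ_m$ be disjoint occurrences in $β$ with paths in $\{○,◇\}^*$, and let $β$ hold at $t$ under some assignment. Then there are $t_1,\dots,t_m≥t$ such that $β$ still holds at $t$ when each $ψ_j$ is declared false at all moments other than $t_j$.*

*Proof.* An existential quantifier can be moved out of ∧, ∨, ○, ◇ and the right argument of U or W. The second claim follows by induction on $β$, choosing one witnessing moment for each ◇, U or W that needs one. ∎

## 4 The ∀-Monodic Fragment

**Definition 4 (∀-Monodic Formula).** A formula is *∀-monodic* if every temporal subformula in the scope of a universal quantifier has at most one free variable.

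**Theorem 4 (Reduction to Classical Logic).** *From a ∀-monodic sentence $φ$ one can compute finitely many finite sets of classical sentences such that $φ$ is satisfiable if, and only if, one of these sets consists of satisfiable sentences. Every pattern of these sentences lies in $∃^*w$, where $w∈Q^*$ is either ∀ or a subword of a pattern of $φ$.*

The proof builds on the quasimodels and monadic second-order encoding of [14] and on the colour schemes of [6]. The new ingredient is a tree of requests, which follows whole tuples of witnesses through time. We begin with the usual renaming.

**Lemma 2 (Normal Form).** *The sentence $φ$ can be transformed into an equisatisfiable sentence $□\,\mathcal U∧∀x\,λ(x)∧χ$, where $\mathcal U$ is classical, $λ$ is quantifier-free with only unary atoms $P(x)$, and $χ$ has no temporal operator in the scope of ∀. All patterns of $\mathcal U$ and $χ$ are subwords of patterns of $φ$.*

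*Proof.* Take an innermost temporal subformula in the scope of ∀, say $α\,\mathrm U\,β$, with no free variable other than $x$. Replace it by a fresh atom $P(x)$, or by $P(c_0)$ if it is closed. Add $∀x(P_α(x)→α)$ and $∀x(P_β(x)→β)$ to $\mathcal U$, and add $□(P(x)→P_α(x)\,\mathrm U\,P_β(x))$ to $λ$. The other operators are treated alike.

The replaced occurrence is positive, so the new sentence implies the old one. Conversely, every model of the old sentence expands to a model of the new one. The claim about patterns holds because the replaced occurrence lay below a ∀. ∎

A *colour* $γ$ is a truth assignment to the predicates of $λ$, and $γ(x)$ is the corresponding conjunction of literals. A *run* is a sequence of colours satisfying $λ$.

A *leaf* of $χ$ is a maximal subformula that is a literal or begins with ∀. Leaves are classical. A subformula that is not properly inside a leaf has *depth* $k$ if it lies below $k$ existential quantifiers. We call their variables $x_1,\dots,x_k$. Let $n$ be the greatest depth.

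**Definition 5 (Requests and Schemes).** Put $R_{n+1}=∅$. For $k=n,\dots,1$, the set $R_k$ consists of all *requests* $τ=(γ_τ,Θ_τ,C_τ)$, where $γ_τ$ is a colour, $Θ_τ$ is a set of leaves of depth $k$, and $C_τ⊆R_{k+1}$. Let

$$F_τ(x_1,\dots,x_k)=γ_τ(x_k)∧\bigwedge Θ_τ∧\bigwedge_{τ'∈C_τ}∃x_{k+1}F_{τ'}.$$

The set $R_0$ consists of all *schemes* $σ=(Γ_σ,ρ_σ,Θ_σ,C_σ)$. Here $Γ_σ$ is a set of colours, $ρ_σ$ assigns colours to the constants, $Θ_σ$ is a set of leaves of depth 0, and $C_σ⊆R_1$. Let

$$F_σ=\mathcal U∧\bigwedge_{γ∈Γ_σ}∃x\,γ(x)∧∀x\bigvee_{γ∈Γ_σ}γ(x)∧\bigwedge_c ρ_σ(c)(c)∧\bigwedge Θ_σ∧\bigwedge_{τ∈C_σ}∃x_1F_τ.$$

For $s:ℕ→R_k$ and $ψ$ of depth $k$, define $s,t⊩ψ$ as follows.

- If $ψ$ is a leaf, it means $ψ∈Θ_{s(t)}$.
- Boolean and temporal operators have their usual meaning along $s$.
- $s,t⊩∃x_{k+1}ψ$ if there is $s':ℕ→R_{k+1}$ such that $s'(u)∈C_{s(u)}$ for all $u$, the colours $γ_{s'(u)}$ form a run, and $s',t⊩ψ$.

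**Definition 6 (Quasimodel).** A *quasimodel* is a sequence $s:ℕ→R_0$ such that

1. for all $t$ and $γ∈Γ_{s(t)}$ there is a run $r$ with $r(t)=γ$ and $r(u)∈Γ_{s(u)}$ for all $u$;
2. for every constant $c$, the colours $ρ_{s(u)}(c)$ form a run;
3. $s,0⊩χ$.

*Proof of Theorem 4.* We show that the normal form is satisfiable if, and only if, there is a quasimodel $s$ in which every $F_{s(t)}$ is satisfiable.

(⇒) Let $𝔐$ be a model. For $\bar a=a_1\dots a_k$, let $s_{\bar a}(t)$ consist of the colour of $a_k$ at $t$, the leaves of depth $k$ true of $\bar a$ at $t$, and the set of all $s_{\bar ab}(t)$. For the empty tuple, record the realised colours and the colours of the constants in place of the colour of $a_k$.

Then $𝔐_t⊨F_{s_{\bar a}(t)}(\bar a)$. The colours of each element form a run, so induction on $ψ$ shows that $𝔐_t⊨ψ(\bar a)$ implies $s_{\bar a},t⊩ψ$. Hence the sequence for the empty tuple is the required quasimodel.

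(⇐) Choose models $𝔑_t$ of $F_{s(t)}$. Let $D$ be the set of sequences $d$, with $d(t)∈𝔑_t$, whose colours form a run. By condition 1, each projection $d↦d(t)$ is onto $𝔑_t$. By condition 2, the values of each constant form an element of $D$. Define $𝔐_t$ on $D$ by pulling back $𝔑_t$. Then $𝔐$ satisfies $□\,\mathcal U∧∀x\,λ(x)$.

Now let $s':ℕ→R_k$ and $\bar d∈D^k$ be such that $𝔑_u⊨F_{s'(u)}(\bar d(u))$ for all $u$. We claim that $s',t⊩ψ$ implies $𝔐_t⊨ψ(\bar d)$. Leaves are preserved by pulling back, and the Boolean and temporal steps are immediate. For $∃x_{k+1}ψ$, take the witnessing sequence $s''$. Since $s''(u)∈C_{s'(u)}$, we can choose $e(u)$ with $𝔑_u⊨F_{s''(u)}(\bar d(u),e(u))$. The colours of $e$ form a run, so $e∈D$ and the induction hypothesis applies. Condition 3 now gives $𝔐_0⊨χ$.

Finally, for $S⊆R_0$, the existence of a quasimodel with values in $S$ is a monadic second-order statement about $(ℕ,<)$, and so is decidable. We output $\{F_σ: σ∈S\}$ for each $S$ that passes this test. The patterns are as stated by Lemma 2. ∎

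**Note.** A satisfiable classical sentence without equality has a countably infinite model. Giving the sentences $F_σ$ disjoint signatures therefore turns the output into a single classical sentence equisatisfiable with $φ$.

## 5 Extension of the Monodic Fragment

In this section we prove the positive half of Theorem 1, by reducing $μ∧φ$ to a ∀-monodic sentence in two stages.

**Definition 7 (Window).** A *window* is a formula $∀y\,ψ$, where $ψ$ is built from classical formulae by ∧, ∨ and ○. A sentence is *windowed* if each of its maximal subformulae beginning with ∀ is either monodic, or a window whose path has no □ after an ∃.

**Lemma 3.** *If $Π$ omits the thirteen words, then $μ∧φ$ can be transformed into an equisatisfiable windowed sentence.*

*Proof.* Apply Lemma 1(1) to $φ$ as long as possible. Afterwards, every ∃ outside the scope of ∀ has a □ in its path. Consider a temporal operator of $φ$ with path $u∀v$, where $u∈\{∃,T\}^*$. There are three cases.

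(a) Neither $u$ nor $v$ contains a quantifier. Then the subformula has at most one free variable.

(b) The word $v$ contains a quantifier $q$. As $∀q□$, $∀q◇$, $∀□q○$ and $∀◇q○$ are excluded, the operator is ○ and $v∈\{∀,∃,○\}^*$. As $□∀q○$ is excluded, $u∈\{○,◇\}^*$. We call such an operator *isolated*.

(c) The word $u$ contains ∃, and $v$ contains no quantifier. Then $□∃$ is a subword of $u$. As $□∃∀□$ and $□∃∀◇$ are excluded, the operator is ○ and $v∈○^*$. As $□∃□∀○$ is excluded, $u$ has no □ after an ∃.

So it remains only to remove the isolated operators. Let $ℓ$ exceed their number. For $o<ℓ$, the *$o$-reading* of the sentence declares each subformula headed by an isolated ○ to be false at all moments $t$ with $t+o≡ℓ-1 \pmod ℓ$. Every $o$-reading implies the sentence.

Conversely, every model satisfies some $o$-reading. Indeed, by Lemma 1(2), a maximal universal subformula containing isolated operators is needed at only one moment. Each isolated operator in it is then evaluated at only one moment, and so rules out at most one value of $o$.

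We now compress blocks of $ℓ$ moments into one. Take copies $P^0,\dots,P^{ℓ-1}$ of each predicate. Let $P^i$ at moment $p$ stand for $P$ at the moment $t$ with $t+o=pℓ+i$. Extend the superscripts to formulae so that they commute with Boolean connectives and quantifiers, and put

$$(○ψ)^i=ψ^{i+1}\ \ (i<ℓ-1),\qquad (○ψ)^{ℓ-1}=\begin{cases}\mathbf{false}&\text{if this ○ is isolated,}\\ ○ψ^0&\text{otherwise,}\end{cases}$$

$$(α\,\mathrm U\,β)^i=\mathit{Hit}_i∨(\mathit{All}_i∧○(\mathit{All}_0\ \mathrm U\ \mathit{Hit}_0)),$$

where $\mathit{All}_i=\bigwedge_{i≤j<ℓ}α^j$ and $\mathit{Hit}_i=\bigvee_{i≤j<ℓ}(β^j∧\bigwedge_{i≤h<j}α^h)$. The same clause is used for W. Put $(□α)^i=\mathit{All}_i∧○□\mathit{All}_0$ and $(◇β)^i=\mathit{Hit}_i∨○◇\mathit{Hit}_0$, omitting $α$ in the latter.

By induction, $(μ∧φ)^o$ expresses the $o$-reading in the compressed structure. Hence $\bigvee_{o<ℓ}(μ∧φ)^o$ is equisatisfiable with $μ∧φ$. The translation removes the isolated operators and gives no temporal subformula a new free variable. It maps windows to windows, and it produces a □ in a path only from a □. So the result is windowed. ∎

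The second stage is the heart of the proof. In the second sentence of Example 1, a witness $x$ is chosen at every moment, and unboundedly many witnesses may use their windows simultaneously. We show that this can be avoided. Witnesses are created at a bounded rate, so there are quiet moments at which the waiting witnesses can be merged.

**Lemma 4.** *A windowed sentence can be transformed into an equisatisfiable ∀-monodic sentence.*

*Proof.* In this proof, "window" means a maximal universal subformula that is not monodic. We may assume there is one.

*Preparation.* Each window lies below an ∃, with no □ in between. By Lemma 1(1), the existential quantifiers above windows can be gathered at the outermost ones, giving disjoint subsentences $∃\bar x_iβ_i$. Replace these by fresh propositions $p_i$, obtaining a ∀-monodic sentence $φ_0$. The given sentence is equisatisfiable with

$$p_0∧□∃\bar x\,β,\qquad\text{where }β=(p_0→φ_0)∧\bigwedge_i(p_i→β_i).$$

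The formula $β$ is built by ∧, ∨ and temporal operators from ∀-monodic formulae and $m$ windows, and the windows have paths in $\{○,◇\}^*$. Call these building blocks, and the subformulae above them, the *top* subformulae. Let $k$ bound the nesting of ○ in the windows, let $n=m(k+1)$, and let $r$ be the quantifier rank of $∃\bar xβ$.

*The translation.* Let $ω=∀y\,ψ$ be a window, built from occurrences $θ$ of classical formulae, with $θ$ lying below $h(θ)$ operators ○. For a number $K$ and fresh unary predicates $P_{i,θ}$, put

$$ω^K=\bigvee_{i<K}\Big(∀y\,ψ[P_{i,θ}(y)/θ]\ ∧\ \bigwedge_θ ○^{h(θ)}∀y\,(P_{i,θ}(y)→θ)\Big).$$

Then $ω^K$ is ∀-monodic and implies $ω$. Let $β^K$ result from replacing each window $ω$ by $ω^K$. It suffices to compute $K$ such that any model $𝔐$ of $p_0∧□∃\bar xβ$ yields a model of $p_0∧□∃\bar xβ^K$.

*Threads.* For each $t$ choose $\bar a_t$ with $𝔐_t⊨β(\bar a_t)$. By Lemma 1(2), there is a set $Z_t$ of at most $m$ moments $≥t$ such that $β(\bar a_t)$ still holds at $t$ when the windows are declared false outside $Z_t$.

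We call the index $t$ a *thread*. It is *busy* at $s$ if $z≤s≤z+k$ for some $z∈Z_t$. This happens for at most $n$ moments $s$. Its *status* at $s$ is the set of top subformulae that hold of $\bar a_t$ at $s$ when the windows are declared false outside $Z_t$.

*Merging.* Expand $𝔐$ to $𝔐^+$ by a predicate for every subformula of $β$. We define sets $L_s$ of threads, starting from $L_{-1}=∅$.

At moment $s$, consider the threads in $L_{s-1}∪\{s\}$. Let $b_s$ be the number of those that are busy at $s$, and let $A_s$ list the entries of their tuples. For tuples of length $j≤r$, write $\bar a≈_s\bar b$ if they satisfy the same classical formulae of quantifier rank $r-j$ in $𝔐^+_s$, with parameters from $A_s$.

Group the non-busy threads by their status at $s$ and the $≈_s$-class of their tuple. In each group, *redirect* all other threads to the least one. Let $L_s$ consist of the threads in $L_{s-1}∪\{s\}$ that are not redirected.

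*Counting.* If $b_s≤n$, then $A_s$ has at most $n|\bar x|$ entries, so the number of groups is at most a number $K_0$ computable from $β$.

Let $Φ_s$ count the pairs $(g,u)$ such that $g∈L_s$, $u>s$, and $g$ is busy at $u$. Then $Φ_{-1}=0$ and

$$b_s+Φ_s≤Φ_{s-1}+n.$$

If $b_s>n$, this gives $Φ_s<Φ_{s-1}$. If $b_s≤n$, then $|L_s|≤n+K_0$, and so $Φ_s≤n(n+K_0)$. By induction, the last bound holds for all $s$. Therefore

$$b_s≤K:=n(n+K_0+1)\quad\text{for all }s.$$

We can thus give the busy threads of $L_s$ distinct *slots* $i<K$, in such a way that a thread keeps its slot for as long as it stays busy.

*The new model.* Let $D^*$ consist of the eventually constant sequences $d$ of elements of $𝔐$ such that, for all $s≥1$, the elements $d(s-1)$ and $d(s)$ satisfy the same atomic formulae in $𝔐_s^+$ with parameters from $A_s$. All constant sequences belong to $D^*$, and we use them to interpret the constants.

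Define $𝔐^*_s$ by pulling back $𝔐_s$ along $d↦d(s)$. If thread $g$ holds slot $i$ at $s$, let $P_{i,θ}(e)$ hold in $𝔐_s^*$ exactly when $𝔐_s⊨θ(\bar a_g,e(s))$.

Call a tuple $\bar d$ of eventually constant sequences *coherent* if $\bar d(s-1)≈_s\bar d(s)$ for all $s≥1$. Its entries then lie in $D^*$.

**Claim 1.** Let $ξ$ be a subformula of $β$ and $\bar d$ a tuple over $D^*$. Suppose that either $ξ$ is monodic, or $ξ$ is ∀-monodic and $\bar d$ is a coherent tuple of values for $\bar x$ and the other variables bound above $ξ$. Then $𝔐_s⊨ξ(\bar d(s))$ implies $𝔐^*_s⊨ξ(\bar d)$.

We use induction on $ξ$. Literals and Boolean connectives are immediate. In the monodic case, the quantifier steps hold because $d↦d(s)$ is onto. This also covers ∀-monodic formulae beginning with ∀.

For ∃ in the coherent case, let $b$ be a witness at $s$ and put $e(s)=b$. The back-and-forth property of the relations $≈_u$ extends $e$ to all earlier and later moments so that $(\bar d,e)$ is coherent. Whenever $\bar d$ does not change, we do not change $e$. So $e$ is eventually constant.

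Let $ξ$ be temporal. At moment $u+1$, the formula $ξ$ and its immediate subformulae have the same truth values for $\bar d(u)$ as for $\bar d(u+1)$. In the monodic case this is because they have at most one free variable; in the other case it follows from coherence. This settles ○.

Suppose $ξ=α\,\mathrm U\,α'$ holds of $\bar d(u)$ at $u$, but $α'$ does not. Then $α$ holds of $\bar d(u)$ at $u$, and $ξ$ holds of $\bar d(u+1)$ at $u+1$. This cannot continue for ever, since $\bar d$ is eventually constant. The induction hypothesis now gives the claim. The operators W, □ and ◇ are handled by the same unfolding.

Now fix $t$ and follow its redirections. Put $f(s)=t$ for $s<t$, including $s=-1$. For $s≥t$, let $f(s)$ be the thread to which $f(s-1)$ is redirected at $s$, or $f(s-1)$ itself if it is not redirected. The function $f$ is non-increasing, hence eventually constant. The tuple $\bar d(s)=\bar a_{f(s)}$ is therefore coherent.

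**Claim 2.** If $s≥t$ and $ξ$ is in the status of $f(s)$ at $s$, then $𝔐^*_s⊨ξ^K(\bar d)$.

For ∀-monodic building blocks this is Claim 1. Temporal operators are handled by the unfolding above, because $f(u)$ and $f(u+1)$ have the same status at $u+1$.

Let $ξ$ be a window $∀y\,ψ$, and let $g=f(s)$. Then $s∈Z_g$, so $g$ is busy throughout $[s,s+k]$. On this interval $f$ equals $g$, the thread $g$ holds a single slot $i$, and $\bar a_g$ is among the parameters. We verify the $i$-th disjunct of $ξ^K$.

The conjuncts $○^{h(θ)}∀y(P_{i,θ}(y)→θ)$ hold by the definition of $P_{i,θ}$ and pulling back. For the first conjunct, take $e∈D^*$. We know that $𝔐_s⊨ψ(\bar a_g,e(s))$. For $s<u≤s+k$, every subformula of $ψ$ has the same truth value at $u$ for $(\bar a_g,e(u-1))$ as for $(\bar a_g,e(u))$, by the definition of $D^*$. Induction over ∧, ∨ and ○ therefore gives $𝔐^*_s⊨ψ[P_{i,θ}(y)/θ](e)$. This proves Claim 2.

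The formula $β$ is in the status of $t$ at $t$, hence in that of $f(t)$ at $t$. So $𝔐^*_t⊨∃\bar xβ^K$ for every $t$, and $p_0$ still holds at 0. ∎

Lemmas 3 and 4 and Theorem 4 give the translation claimed in Theorem 1. The problem is $Π^0_1$-hard because $μ$ may be any classical sentence.

## 6 Incompleteness

We now show that each of the thirteen words causes $Σ^1_1$-hardness. For $∀∃□$ and $∀∃◇$ this is essentially known from HyperLTL [2,11]. Our first encoding adapts the representation of counters by single marks in [2], and the second is a variant of the tiling argument of [14].

### Counter machines

Consider a nondeterministic two-counter machine. Each transition $δ$ tests each counter $j∈\{1,2\}$ for being zero or non-zero, and adds $e_j(δ)∈\{-1,0,1\}$ to it, never decrementing zero. It is $Σ^1_1$-hard to decide whether some computation from $(q_0,0,0)$ visits $q_0$ infinitely often [1].

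Treat the transitions as propositions. Let $\mathit{Zero}_j$ be the disjunction of those that require counter $j$ to be zero, and put $e_0(δ)=0$. Let $μ$ be a monodic sentence, with patterns in $∀T^*$, stating the following.

- Exactly one transition holds at each moment, consecutive transitions have matching states, and $q_0$ is visited initially and infinitely often.
- Initially, $\mathit{Zero}_1∧\mathit{Zero}_2∧M_0(c_0)$ holds.
- For every $x$, each of $M_j(x)$ and $M'_j(x)$, for $j=0,1,2$, holds at exactly one moment.
- For every $x$,

$$\bigvee_δ◇\Big(δ∧M_0(x)∧\bigwedge_{j=0}^2◇\big(M_j(x)∧○^{1+e_j(δ)}M'_j(x)\big)∧\bigwedge_{j=1}^2(M_j(x)↔\mathit{Zero}_j)\Big).$$

Thus an element $a$ has its mark $M_0$ at some moment $t(a)$, and its mark $M_j$ at $t(a)+n_j(a)$. The numbers $n_j(a)≥0$ pass the tests of the transition taken at $t(a)$.

Let $\mathit{Meet}_j(x,y)$ say that $M'_j(x)$ and $M_j(y)$ hold at the same moment. At any moment up to $t(x)$, this is expressed both by $◇(M'_j(x)∧M_j(y))$ and by $□(¬M'_j(x)∨M_j(y))$. Its negation is expressed by the same formulae with $M_j(y)$ negated. So the formulae

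$$\mathit{Next}=\mathit{Meet}_0∧\mathit{Meet}_1∧\mathit{Meet}_2,\qquad \mathit{Step}=¬\mathit{Meet}_0∨(\mathit{Meet}_1∧\mathit{Meet}_2)$$

can be written with □ alone, or with ◇ alone, without nesting. The formula $\mathit{Next}(a,b)$ says that $t(b)=t(a)+1$ and that the counters are updated correctly. Consider the sentences

1. $∀x∃y\,\mathit{Next}$;
2. $□∃x\,M_0(x)∧∀x∀y\,\mathit{Step}$;
3. $□∃x\,(M_0(x)∧∀y\,\mathit{Step})$;
4. $∀x∃y\,S(x,y)∧∀x∀y\,(S(x,y)→\mathit{Next})$.

Together with $μ$, each of them yields elements $a_0,a_1,\dots$ with $t(a_i)=i$ and $\mathit{Next}(a_i,a_{i+1})$, and hence a recurring computation. Conversely, a recurring computation gives a model with one element for each step.

Sentences 1–3 cover $∀q□$, $∀q◇$, $□∃∀□$ and $□∃∀◇$; the monodic conjunct $□∃xM_0(x)$ can be moved into $μ$. Sentence 4 is used in Section 7.

Now write $\mathit{Step}$ with □, and replace each subformula $□η$ by a fresh atom $R_η(x,y)$. Let $\mathit{Ind}$ be the conjunction of the formulae $R_η(x,y)→η∧○R_η(x,y)$. Add $□∀x∀y\,\mathit{Ind}$ or $∀x□∀y\,\mathit{Ind}$ to sentence 2, or add $□∀y\,\mathit{Ind}$ under the existential quantifier of sentence 3.

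In each case $R_η$ implies $□η$ wherever it is used, and the intended model expands by interpreting $R_η$ as $□η$. This covers $□∀∀○$, $∀□∀○$ and $□∃□∀○$.

### Tilings

Given finitely many tiles with horizontal and vertical matching relations, it is $Σ^1_1$-hard to decide whether $ℕ×ℕ$ can be tiled so that a given tile occurs at $(0,t)$ for infinitely many $t$ [12]. Let a monodic sentence $μ$ state the following.

- Each element carries one tile. Its tile and the unary predicate $\mathit{First}$ do not change with time.
- Each element $x$ is *born* at exactly one moment, marked by $B(x)$. The predicate $B'(x)$ holds exactly at the following moment.
- At each moment, some element satisfies $B∧\mathit{First}$. Infinitely often, all such elements carry the given tile.
- At each moment, every $x$ with $B(x)$ has an $S$-successor. All its $S$-successors satisfy $B$ and match $x$ horizontally.
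- At each moment, $B'(x)∧\mathit{First}(x)∧B(y)∧\mathit{First}(y)$ implies $R(x,y)$; the formula $R(x,y)∧S(x,x')∧S(y,y')$ implies $R(x',y')$; and $R(x,y)$ implies that $x$ and $y$ match vertically.

Let $κ_∃(x)=∃y(S(x,y)∧○S(x,y))$ and $κ_∀(x)=∀y(¬S(x,y)∨○S(x,y))$. Add one of

$$∀x◇(B(x)∧κ_∀),\quad ∀x◇(B(x)∧κ_∃),\quad ∀x□(B(x)→κ_∃),\quad □∀x(B(x)→κ_∃).$$

In any model, choose $a_{0,t}$ born at $t$ and satisfying $\mathit{First}$. Then choose $a_{i+1,t}$ to be an $S$-successor of $a_{i,t}$ at both $t$ and $t+1$. Induction on $i$ shows that $R(a_{i,t},a_{i,t+1})$ holds at $t+1$. So these elements carry the required tiling.

Conversely, a tiling gives a model on $ℕ×ℕ$, in which $(i,t)$ is born at $t$ and $S$, $R$ are the two successor relations. This covers $∀◇∀○$, $∀◇∃○$, $∀□∃○$ and $□∀∃○$, and completes the proof of Theorem 1. ∎

## 7 Decidable Classes

*Proof of Theorem 2.* A word lies in $\mathsf H$ exactly when it omits the subwords $∀∃$ and $•∃$. It lies in $\mathsf E$ exactly when it omits $∀∃•$, $∀∀•$ and $•∃∀•$.

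If $Π$ is contained in neither class, it therefore contains $∀∃•$, or $•∃∀•$, or $∀∀•$ together with $•∃$ or $∀∃$. In each case it contains $∀T^*$, by uniformity. Sentences 1, 3, 2 and 4 of Section 6, respectively, then give $Σ^1_1$-hardness.

Let $Π⊆\mathsf H$. Replace the existential quantifiers by constants. The resulting sentence is universal, so it remains true when the domain is restricted to the values of the constants. Grounding reduces it to propositional temporal logic. This also works with equality, after guessing which constants are equal.

Let $Π⊆\mathsf E$. After the existential quantifiers with paths in $∃^*$ are replaced by constants, the sentence is ∀-monodic. By Theorem 4, satisfiability is in $Π^0_1$.

If the classical part of $Π$ is contained in $\mathsf B$ or in $\mathsf G$, then so are the patterns of the sentences produced by Theorem 4. A classical sentence with patterns in $\mathsf B$ has a prenex form in $∃^*∀^*$. For $\mathsf G$, replace the outer existential quantifiers by constants. Then replace each inner subformula $∀y\,ψ(x,y)$ by a fresh atom $P(x)$, adding $∀x∀y(P(x)→ψ)$. Taking a disjunctive normal form and merging conjuncts gives a disjunction of $∀^2∃^*$ sentences with constants. Both cases are decidable.

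Otherwise $Π$ contains $∀∃∀$, or both $∀∃$ and $∀∀∀$. The sentence $∀x∃z∀y\,ψ$ is equisatisfiable with

$$∀x∃z\,S(x,z)∧∀x∀z∀y\,(S(x,z)→ψ),$$

so both cases are $Π^0_1$-hard. ∎

The monadic and two-variable monodic fragments are in EXPSPACE [13]. The new classes are much harder, as the yardstick method of Stockmeyer [17] shows.

**Theorem 5 (The Existential Fragment).** *Satisfiability for $\mathrm{FOTL}(\{∃,T\}^*)$ is decidable but not elementary, even if all predicates are at most unary.*

*Proof.* Decidability follows from Theorem 2. Put $h_0=1$ and $h_{k+1}=h_k2^{h_k}$. We construct formulae $Y_k(x)$ of size $2^{O(k)}$ with two properties.

- If $Y_k(a)$ holds at $t$, then the first moment from $t$ onwards at which $E(a)$ holds is $t+h_k$.
- If every sequence of truth values of the unary predicates is realised by some element, then $∃x\,Y_k(x)$ holds at every moment.

Write $[y]ξ$ for $¬E(y)\,\mathrm U\,(E(y)∧ξ)$. Let $Y_0=¬E(x)∧○E(x)$. Let $Y_{k+1}(x)$ be the conjunction of the following formulae, in which omitted arguments are $x$:

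$$M∧C∧¬E∧∃y\,\big(Y_k(y)∧(¬B\ \mathrm U\ E(y))∧○(¬M\ \mathrm U\ E(y))\big),$$
$$□∃y\,\big(Y_k(y)∧([y]M↔M)∧([y]B↔¬(B↔C))\big),$$
$$□\big((○C↔(○M∨(B∧C)))∧(○E↔(○M∧B∧C))\big).$$

The predicate $M$ divides time into blocks of length $h_k$. In these blocks $B$ counts upwards from zero in binary, with carry $C$, and $E$ marks overflow. Both properties follow by induction.

Under $□∃y(Y_k(y)∧\dots)$, the operator $[y]$ compares propositions at distance $h_k$. It can therefore describe consecutive configurations of a Turing machine using space $h_k$. Taking $k$ to be the input length and applying the space hierarchy theorem gives the result. ∎

## 8 Equality

We now prove Theorem 3. An element is *unnamed* if it is not the value of a constant.

### Undecidable cases

By Theorem 2 and the remark about $\mathsf H$ in its proof, we may assume $Π⊆\mathsf E$. If the classical part is contained in neither $\mathsf B$ nor $\mathsf A$, it contains $∀∃$ and one of $∀∀∀$, $∀∃∀$, $∀∀∃$. It is then undecidable. So assume that it is contained in $\mathsf B$ or $\mathsf A$.

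**Lemma 5.** *Satisfiability is undecidable if $Π$ contains (i) $•∃$, (ii) one of $•∃∀$, $•∀∀$, $∀•∀$, and (iii) one of $∀•$, $•∃•$.*

*Proof.* We reduce from future temporal logic with one freeze register over infinite data words, which is undecidable [8]. In that logic, $↓ξ$ stores the current datum and evaluates $ξ$, while $↑$ tests whether the current datum equals the stored one. The operator $↓$ is self-dual, so we may assume negation normal form.

Using (i) and (ii), we can say that exactly one element satisfies $P$ at each moment. Take $□∃xP(x)$ together with one of

$$□∃x∀y(P(y)→y=x),\qquad □∀x∀y(P(x)∧P(y)→x=y),\qquad ∀x□∀y(P(x)∧P(y)→x=y).$$

This element represents the current datum, and propositions represent the letters. Translate $↑$ by $P(x)$, and each $↓ξ$ by a fresh proposition $p_ξ$. Writing $ξ(x)$ for the translation of $ξ$, use (iii) to add either $∀x□(p_ξ∧P(x)→ξ(x))$ or $□(p_ξ→∃x(P(x)∧ξ(x)))$. This preserves satisfiability. ∎

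If (iii) fails, then $Π⊆\mathsf E_1$. If (ii) fails, then $Π⊆\mathsf E_2$: a word containing both • and ∀ has only one ∀, with no $•∃$ before it and no $∃•$ after it. If (i) fails, then $Π⊆\mathsf E_3$. Since $\mathsf E_3[\mathsf B]⊆\mathsf H$, it remains to decide the last five classes of Theorem 3.

### Two auxiliary reductions

**Lemma 6.** *A classical sentence $α$ with equality and patterns in $\mathsf A$ can be transformed into a sentence $α'$ with patterns in $∃^*∀∃^*$, such that the models of $α$ and $α'$ have the same reducts to the constants and unary predicates of $α$. Hence such sentences are decidable and have the finite model property.*

*Proof.* By the renaming used for $\mathsf G$, it suffices to treat $∀x∃\bar y\,η∧∀x∀y\,ψ$ with $η$ and $ψ$ quantifier-free. A *type* is a complete description of the atoms, including equations, in one variable and the constants. Types $π,π'$ are *compatible* if $π(x)∧π'(y)∧x≠y∧ψ(x,y)∧ψ(y,x)$ is satisfiable.

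Let $α'$ consist of $∀x∃\bar y\,(η∧\bigwedge_{u,v}ψ(u,v))$, where $u,v$ range over $x$, $\bar y$ and the constants, together with the following for each incompatible pair:

- $∀x¬π(x)∨∀x¬π'(x)$, if $π≠π'$;
- $∃z∀x(π(x)→x=z)$, if $π=π'$.

Clearly $α$ implies $α'$. In a model of $α'$, fix a witness tuple $(x,\bar y)$ for every $x$. Consider two distinct unnamed elements that do not occur together in any such tuple. Their types are compatible. We can therefore make $ψ$ true of them, in both orders, by redefining only atoms whose unnamed arguments are exactly these two elements. These changes are independent of each other and affect no witness tuple. All other pairs already satisfy $ψ$. ∎

**Lemma 7.** *Satisfiability with equality is decidable for patterns in $\{∃,T\}^*∪∃^*T^*∀T^*∃^*$. If such a sentence has no ∃ above a ∀, it remains true when each unnamed element of a model is replaced by countably infinitely many copies.*

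*Proof.* Replace the outer existential quantifiers by constants, so that no ∃ lies above a ∀. By considering each identification of the constants in turn, assume that they are distinct.

Take a fresh predicate $N$. Working from the outside in, replace

$$∀x\,ξ\ \text{ by }\ \bigwedge_cξ[c/x]∧∀x(N(x)→ξ),\qquad ∃x\,ξ\ \text{ by }\ \bigvee_sξ[s/x]∨∃x(N(x)∧ξ),$$

where $s$ ranges over the constants and the variables bound above. Replace each equation by **true** if its two sides are identical, and by **false** otherwise. Add $∀x(□N(x)∨□¬N(x))$ and $¬N(c)$ for all $c$. The result has no equality and has patterns in $\mathsf E[\mathsf G]$, so its satisfiability is decidable.

A model of the original sentence satisfies the new one when $N$ is the set of unnamed elements. Conversely, from a model of the new sentence, take one copy of the value of each constant and countably infinitely many copies of each element of $N$. Pull back the predicates.

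Both directions follow by induction over assignments that give distinct unnamed values to the variables. The universal step works because no variable is bound above a ∀. The existential step in the converse direction works because an unused copy is always available. Composing the two directions proves the second assertion. ∎

### Decidable cases

*The classes $\mathsf E_1[\mathsf B]$ and $\mathsf E_1[\mathsf A]$.* After replacing the outer existential quantifiers by constants, we have a propositional temporal combination of classical sentences. Guess a family $S$ of sets of these sentences, and check two things.

- The propositional combination has a model in which the set of true sentences always belongs to $S$.
- The conjunction of the sets in $S$ is satisfiable, where each set has its own copy of the predicates and the constants are shared.

These conditions hold for some $S$ exactly when the sentence is satisfiable. Both are decidable, using Lemma 6 for $\mathsf A$.

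*Separating the first moment.* For $\mathsf E_2$ and $\mathsf E_3$, unfold once every temporal operator that is not below a ○, using $α\,\mathrm U\,β≡β∨(α∧○(α\,\mathrm U\,β))$ and its analogues. By uniformity, the patterns stay in the class. Replace the existential quantifiers with paths in $∃^*$ by constants. Every maximal temporal subformula now has the form $○ξ$, and its path is empty or ∀.

Replace these subformulae by fresh atoms $P_ξ(c_0)$ or $P_ξ(x)$, respectively, obtaining a classical sentence $α$. Let $φ$ be the conjunction of the corresponding sentences $P_ξ(c_0)→○ξ$ and $∀x(P_ξ(x)→○ξ)$.

The *base* of a model is its reduct at moment 0 to the constants and the predicates $P_ξ$. The sentence $α$ concerns only moment 0, and $φ$ depends on that moment only through the base. So the given sentence is satisfiable exactly when $α$ and $φ$ have countable models with isomorphic bases.

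*The class $\mathsf E_2[\mathsf A]$.* Replace $α$ by the sentence $α'$ of Lemma 6, and apply Lemma 7 to $α'∧φ$.

For the last two classes, let a *colour* be a truth assignment to the $P_ξ$, and let $κ$ be the number of colours. Given a base and a number $b$, call a colour *large* if it has more than $b$ unnamed elements.

The *$b$-description* $Δ$ of the base names the unnamed elements of all other colours by fresh constants. It lists the colours of all constants and the equations and inequations between them. It also says that the remaining elements realise exactly the large colours. Its patterns are subwords of ∀ or ∃, and for each $b$ there are finitely many $b$-descriptions.

Let $f$ be computable with $f(b)>b$, and put $b_0=0$ and $b_{i+1}=f(b_i)$. One of the intervals $(b_i,b_{i+1}]$, for $i≤κ$, contains none of the $κ$ colour counts. Therefore:

(∗) For every base there is $b∈\{b_0,\dots,b_κ\}$ such that each large colour has more than $f(b)$ unnamed elements.

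*The class $\mathsf E_3[\mathsf A]$.* By Lemma 6, we can compute $f(b)>b$ such that every satisfiable $α∧Δ$, with $Δ$ a $b$-description, has a model of size at most $f(b)$.

Take a model of $α∧φ$, choose $b$ by (∗), and let $Δ$ be the $b$-description of its base. The base of a small model of $α∧Δ$ embeds into the given base. Here $φ$ is universal, so it holds in the corresponding substructure. Thus $α∧φ$ has a model of size at most $b_{κ+1}$, and this can be tested by grounding.

*The class $\mathsf E_2[\mathsf B]$.* Here $α$ is universal. There is a computable $f$ with the following property: if $α∧Δ$ has a model with more than $f(b)$ unnamed elements of each large colour, then it has one with countably infinitely many of each.

This is Ramsey's argument for $∃^*∀^*$ [3]. Arrange the elements in rows containing one element of each large colour. Extract a sufficiently long sequence of rows that is indiscernible for quantifier-free formulae over the constants, and stretch it to length $ω$. Universal sentences are preserved.

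We claim that $α∧φ$ is satisfiable if, and only if, for some $b∈\{b_0,\dots,b_κ\}$ and some $b$-description $Δ$,

- $φ∧Δ$ is satisfiable, and
- $α∧Δ$ has a model with more than $f(b)$ unnamed elements of each large colour.

Necessity follows from (∗). For sufficiency, Lemma 7 and the choice of $f$ give models of $φ∧Δ$ and $α∧Δ$ in which every large colour has countably infinitely many unnamed elements. Their bases are isomorphic. The first test is decidable by Lemma 7, and the second asks for a model of an $∃^*∀^*$ sentence. This completes the proof of Theorem 3. ∎

## 9 Conclusions

We have determined how far the monodic fragment can be extended by nesting patterns. There is one largest axiomatisable extension, it reduces to classical logic, and admitting any further pattern makes satisfiability $Σ^1_1$-complete. We have also determined all decidable uniform classes, with and without equality.

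The results do not classify FOTL$(Π)$ for non-uniform $Π$ without the monodic conjunct, nor languages with function symbols. With equality, we have settled decidability but not axiomatisability. A further task is to replace the reduction of Section 4 by inference rules in the style of [6], so that requests are generated only when a refutation needs them.
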